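\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\kk{\Bbbk}
\def\Circ{{\rm Circ}(\A)}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{The Cohomology of Singular\\ Toric Hyperk\"ahler Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
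Konno \cite{Ko} and Hausel-Sturmfels \cite{HS} described the cohomology ring
of a toric hyperk\"ahler variety as a Stanley-Reisner ring modulo linear forms.
Their description requires a generic stability parameter and, over the integers,
a unimodular matrix. We remove both hypotheses. In all cases the integral
cohomology ring is the cohomology of a ring of integer-valued polynomials modulo
a monomial ideal, and only this ideal depends on the parameter. Over the rationals
the presentation becomes graded commutative and finitely generated: each flat of
the matrix contributes new variables, counted by a beta invariant, and the
differential is linear. Two further results limit any simplification. The Betti
numbers are not determined by the oriented matroid, and the cohomology of each
Eilenberg-MacLane space $K(\Z,j)$, $j\geq 2$, embeds, up to any given degree,
into that of a toric hyperk\"ahler variety with unimodular matrix.
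\end{abstract}

\section{Introduction}

An epimorphism $A=[a_1,\dots,a_n]:\Z^n\to\Z^d$ defines an action of a $d$-torus on
$\mathbb{H}^n=\C^{2n}$, and a vector $\theta\in\Z^d$ then defines three spaces
$$C(A^\pm,\theta)\;\subseteq\; Y(A,\theta)\;\subseteq\; X(A^\pm,\theta).$$
These are the {\em core}, the {\em toric hyperk\"ahler variety} of Bielawski and
Dancer \cite{BD}, and the {\em Lawrence toric variety}. A {\em flat} of
$\A=\{a_1,\dots,a_n\}$ is a subspace of $\Q^d$ spanned by some of the $a_i$, and
$\theta$ is {\em generic} if it lies in no proper flat. For generic $\theta$,
Hausel and Sturmfels \cite[Theorem 1.1]{HS} proved that the rational cohomology
ring of all three spaces is
\begin{equation}\label{old}
\Q[x_1,\dots,x_n]\,/\,(M^*(\A)+\Circ).
\end{equation}
Here $M^*(\A)$ is generated by the cocircuit monomials of $A$, and $\Circ$ by the
linear forms $\sum m_ix_i$ with $Am=0$. When $A$ is also unimodular, $Y(A,\theta)$
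is smooth and the formula holds over $\Z$; see also Konno \cite{Ko}. Our purpose is
to give a presentation which holds over $\Z$ for every $A$ and every $\theta$.
Cohomology always means singular cohomology of the underlying topological space.

Later work on singular toric hyperk\"ahler varieties has concentrated on other
invariants: orbifold cohomology when $\theta$ is generic \cite{GH,JT}, and
intersection cohomology when it is not \cite{PW,BP}. For ordinary cohomology the
closest results are those on toric varieties, which apply to $X(A^\pm,\theta)$.
A toric variety is a homotopy colimit of tori \cite{WZZ,Fr1}, and its rational
cohomology is a sum of sheaf cohomology groups on the fan; see Solomadin \cite{So}.
Descriptions of the integral ring by Stanley-Reisner rings or piecewise polynomials
are known for smooth toric varieties \cite{Fr2}, and under the assumption that the
odd cohomology vanishes \cite{Fr1,BSS}. We shall see that dropping either hypothesis
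of \cite{HS} creates odd cohomology.

In Section~\ref{core} we show that the homotopy type of our three spaces depends on
$\theta$ only through the simplicial complex
\begin{equation}\label{delta}
\Delta_\theta\quad=\quad\bigl\{\,S\subseteq\{1,\dots,n\}\;:\;
\theta\in\spn_\Q(a_i:i\notin S)\,\bigr\}.
\end{equation}
Section~\ref{resolutions} supplies the variables of the presentation. They come from a
{\em labeled resolution} $P$ of the Gale dual $\B$ of $\A$. This is a finite free
complex, independent of $\theta$, whose basis elements are labeled by subsets of
$\{1,\dots,n\}$. The label of a monomial is the union of the labels of its variables,
and $I_\theta$ denotes the span of the monomials whose label is not in $\Delta_\theta$.
In Section~\ref{binomial} we attach to $P$ a differential graded ring $\Int(P)$ of
integer-valued polynomials. Our main result is proved there and in
Section~\ref{commutative}.

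\begin{theorem}\label{main}
For an arbitrary epimorphism $A:\Z^n\to\Z^d$ and an arbitrary vector $\theta\in\Z^d$,
there are isomorphisms of graded rings between
\begin{enumerate}
\item the integral cohomology of the toric hyperk\"ahler variety $Y(A,\theta)$,
\item the integral cohomology of the Lawrence toric variety $X(A^\pm,\theta)$,
\item the integral cohomology of the core $C(A^\pm,\theta)$,
\item the cohomology of $\,\Int(P)/I_\theta$, where $P$ is any labeled resolution of
$\B$ over $\Z$.
\end{enumerate}
After tensoring with $\Q$, these rings are isomorphic to
\begin{enumerate}
\item[5.] the cohomology of the graded commutative algebra
$$\Q[x_1,\dots,x_n,\,y]\,/\,(I_\theta+\Circ)$$
under a differential $\delta$ which sends each variable to a linear form and does not
depend on $\theta$. The variable $x_i$ has degree $2$ and label $\{i\}$. Each flat $F$
of codimension $c\geq1$ contributes $\beta(\A/F)$ variables $y$ of degree $c+2$ and
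label $\{i:a_i\notin F\}$, where $\beta$ is Crapo's beta invariant.
\end{enumerate}
\end{theorem}

The variables of a flat $F$ survive modulo $I_\theta$ exactly when $\theta\in F$. For
generic $\theta$ none survive, the differential vanishes, and item 5 is literally
(\ref{old}). A flat of codimension one, with equation $c_F=0$, contributes a single
variable $y_F$, and $\delta x_i=\sum_F c_F(a_i)\,y_F$.

As an illustration, let $A$ have the six columns $(1,0,i)$ and $(0,1,i)$ for $i=0,1,2$.
Then $\Q[x]/\Circ=\Q[t_1,t_2,t_3]$. The vector $\theta=(0,0,1)$ lies in just two proper
flats, which are coordinate planes. Writing $\mathfrak p_1=\langle t_2,t_3\rangle$ and
$\mathfrak p_2=\langle t_1,t_3\rangle$, the algebra in item 5 is
$$\Q[t_1,t_2,t_3,y_1,y_2]\,\big/\,\bigl(\mathfrak p_1^2\mathfrak p_2^2+y_1\mathfrak p_1^2
+y_2\mathfrak p_2^2+\langle y_1y_2\rangle\bigr),$$
with $\delta t_1=y_1$, $\delta t_2=y_2$ and $\delta t_3=0$. Its cohomology has the basis
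$$1,\quad t_3,\quad t_3^2,\quad t_1y_2,\quad t_3^3,\ \ t_1t_3^2,\ \ t_2t_3^2,\ \ t_1t_2t_3.$$
So the Betti numbers of $Y(A,\theta)$ are $1,0,1,0,1,1,4$.

The ring in item 4 is not graded commutative before passing to cohomology. In
Theorem~\ref{tame} we show that it can be replaced by a graded commutative one as soon
as $(n-d)!$ is inverted, however large the minors of $A$ may be. One might hope for
more, namely for Betti numbers given by a combinatorial formula as in \cite{BD,HS}, or
for a commutative presentation over $\Z$. The last two sections show that both hopes fail.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item The Betti numbers of $Y(A,\theta)$ are not determined by the oriented matroid of
$(a_1,\dots,a_n,\theta)$.
\item For all $j\geq2$ and all $D$ there exist a unimodular $A$, a vector $\theta$ and a
map $Y(A,\theta)\to K(\Z,j)$ which is split injective on integral cohomology in degrees
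at most $D$.
\end{enumerate}
\end{theorem}

Several of our tools are borrowed. Integer-valued polynomial cochains are due to Ekedahl
\cite{Ek}; see also \cite{KSZ}. Gorinov and Zakharov \cite{GZ} used them to compute
homology groups for arrangements of subtori. The resolution behind item 5 is a form of
Tchernev's T-resolution \cite{Tc}, whose ranks were identified as beta invariants by
Beecher \cite{Be}; see also \cite{CT}. The step which joins these ideas is
Proposition~\ref{union}. It turns a resolution into a model for $Y(A,\theta)$ as a union
of coordinate subgroups in a simplicial abelian group, in the manner of the space of
Davis and Januszkiewicz \cite{DJ}.

\section{The core for an arbitrary parameter}
\label{core}

Put $E=\{1,\dots,n\}$ and $r=n-d$. Let $M=\ker A\cong\Z^r$ and $N={\rm Hom}(M,\Z)$. The
Gale dual $\B$ consists of the coordinate functionals $b_1,\dots,b_n\in N$. For
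$S\subseteq E$ let
$$N_S\quad=\quad N\cap\spn_\Q(b_i:i\in S).$$
Let $\T^d_\R\subseteq\T^n_\R$ be the inclusion of compact tori given by $A$. The quotient
is $T=(N\otimes\R)/N$. We write $T_S\subseteq T$ for the image of the coordinate subtorus
indexed by $S$. Thus $T/T_S$ is the torus with fundamental group $N/N_S$.

Grade $\C[z,w]=\C[z_1,\dots,z_n,w_1,\dots,w_n]$ by $\deg z_i=a_i=-\deg w_i$. As in
\cite{HS}, but for any $\theta$, we set
$$X\;=\;X(A^\pm,\theta)\;=\;{\rm Proj}\,\bigoplus_{k\geq0}\C[z,w]_{k\theta}.$$
The subvariety $Y=Y(A,\theta)$ is defined by $\sum z_iw_ia_i=0$. The core
$C=C(A^\pm,\theta)$ is the fiber over the origin of the projective morphism
$X\to X(A^\pm,0)$.

The affine space $H=\{u\in\R^n:Au=\theta\}$ carries the arrangement
$H_i=\{u\in H:u_i=0\}$. The intersection $H_S=\bigcap_{i\in S}H_i$ is non-empty exactly
when $S\in\Delta_\theta$. All our simplicial complexes contain the empty set, and we
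regard them also as posets.

Given a simplicial complex $\Delta$ on $E$, a {\em $\Delta$-space} is a CW complex $Q$
with subcomplexes $Q_1,\dots,Q_n$ such that $Q_S=\bigcap_{i\in S}Q_i$ is contractible for
$S\in\Delta$ and empty otherwise. Here $Q_\emptyset=Q$. We put $S(q)=\{i:q\in Q_i\}$ and
$$Z(Q)\;=\;(Q\times T)/\!\sim,\qquad (q,t)\sim(q,t')\ \hbox{ if }\ t^{-1}t'\in T_{S(q)}.$$
Suitably triangulated, $H$ is a $\Delta_\theta$-space. So is the order complex of
$\Delta_\theta$, with $Q_i$ spanned by the faces containing $i$. For the latter, $Z(Q)$
is the homotopy colimit of the diagram $S\mapsto T/T_S$.

The next result is known for generic $\theta$ \cite{BD,HS}, and its extension was expected
\cite[\S2.1]{Pr}. The proof uses standard arguments.

\begin{proposition}\label{homotopy}
There are homotopy equivalences
$$C\;\subseteq\; Z(H)\;\subseteq\; Y\;\subseteq\; X\qquad\hbox{and}\qquad
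Z(H)\;\to\;\hocolim_{S\in\Delta_\theta}T/T_S.$$
The core is the part of $Z(H)$ lying over the bounded cells of the arrangement.
\end{proposition}

\begin{proof}
By the Kempf-Ness theorem for a linear action twisted by any character \cite[\S4]{Ho},
the natural map
$$\bigl\{(z,w):\textstyle\sum(|z_i|^2-|w_i|^2)\,a_i=\theta\bigr\}\big/\,\T^d_\R
\;\longrightarrow\; X$$
is a homeomorphism. For $s\in[0,1]$, shrink $|z_i|$ and $|w_i|$, keeping their arguments
and the number $u_i=|z_i|^2-|w_i|^2$ fixed, so that $z_iw_i$ is multiplied by $s$. This is
continuous and $\T^n_\R$-equivariant, and it preserves $Y$. It is therefore a deformation
retraction of both $X$ and $Y$ onto the locus where all $z_iw_i$ vanish. In that locus the
points with given $u\in H$ form one $T$-orbit, with stabilizer $T_{S(u)}$, and the points
with $z,w\geq0$ give a continuous section over $H$. So the locus is $Z(H)$.

A point lies in $C$ if and only if every non-constant invariant monomial vanishes there.
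In particular $C\subseteq Z(H)$. At a point of $Z(H)$ over $u$, the invariant monomials
which do not vanish are the $z^{m^+}w^{m^-}$ with $m\in M$ and $m_iu_i>0$ whenever
$m_i\neq0$. These $m$ are the lattice points in the recession cone of the closure of the
cell containing $u$. This proves the last assertion.

Scalar multiplication on $\C^{2n}$ induces an action of $\R_{>0}$ on $X$ which preserves
$C$ and contracts $X(A^\pm,0)$ to the origin. Since $X\to X(A^\pm,0)$ is proper, this action
moves any compact set into any given neighborhood of $C$. The pair $(X,C)$ is triangulable,
so some neighborhood deformation retracts onto $C$. Hence all relative homotopy groups of
$(X,C)$ vanish, and the three inclusions are homotopy equivalences.

Finally, let $Q$ and $Q'$ be $\Delta$-spaces. A map $Q\to Q'$ sending each $Q_i$ into $Q_i'$
can be built cell by cell, because the non-empty $Q'_S$ are contractible. For the same reason
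any two such maps are homotopic through such maps. These maps and homotopies induce maps and
homotopies $Z(Q)\to Z(Q')$. It follows that the induced maps are homotopy equivalences.
\end{proof}

For an integer $m\geq0$ let $\psi_m$ be the self-map $(q,t)\mapsto(q,t^m)$ of $Z(Q)$. It
preserves $C\subseteq Z(H)$ and commutes with the maps $Z(Q)\to Z(Q')$ above, so it acts on
the cohomology of $Y$. This is a familiar device in toric geometry; see \cite{To}.
Throughout, $\kk$ denotes a subring of $\Q$.

\begin{lemma}\label{weights}
The module $H^j(Y;\kk)$ vanishes for $j>2r$. For every $j$ it has a finite filtration, stable
under all $\psi_m$, such that on each graded piece $\psi_m$ acts by $m^s$ for some integer
$0\leq s\leq j/2$ independent of $m$. Here $0^0=1$.
\end{lemma}

\begin{proof}
Let $C^{(p)}\subseteq C$ be the part over the bounded cells of dimension at most $p$. Over
an open $p$-cell, $C$ is the product of that cell with a $p$-torus. So
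$H^j(C^{(p)},C^{(p-1)};\kk)$ is a sum of groups $H^{j-p}$ of $p$-tori. On these $\psi_m$ acts
by $m^{j-p}$, and they vanish unless $0\leq j-p\leq p\leq r$.
\end{proof}

\section{Labeled resolutions}
\label{resolutions}

A {\em labeled complex} over $\kk$ is a chain complex $P=(\cdots\to P_2\to P_1)$ of free
$\kk$-modules with a finite homogeneous basis, and a label $\lab(g)\subseteq E$ for each
basis element $g$. We require that $\partial g$ involve only basis elements whose label is
contained in $\lab(g)$. The basis elements with label contained in $S$ then span a
subcomplex $P(S)$.

\begin{definition}
A {\em labeled resolution} of $\B$ over $\kk$ is a labeled complex with $P_1=N\otimes\kk$,
labeled by the empty set, such that for all $S\subseteq E$ we have
$\partial P_2(S)=N_S\otimes\kk$ and $H_j(P(S))=0$ for $j\geq2$.
\end{definition}

In other words $P(S)$ is a free resolution of $(N/N_S)\otimes\kk$, shifted up by one.

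\begin{lemma}\label{exists}
Let $P'$ be a labeled complex over $\Z$ with $P_1'=N$, labeled by the empty set, and with
$\partial P_2'(S)\subseteq N_S$ for all $S$. Then $P'$ can be extended to a labeled resolution
by adding basis elements. In particular, labeled resolutions exist over every $\kk$.
\end{lemma}

\begin{proof}
Treat the sets $S$ in order of increasing size. At the step for $S$ we only add elements with
label $S$, which does not affect the sets already treated. First add elements of degree $2$
until their boundaries generate $N_S$. Then add elements of degree $3$ to kill $H_2(P(S))$,
elements of degree $4$ to kill $H_3(P(S))$, and so on. When we reach the top degree of the
complex built so far, we add elements mapping to a basis of the free group of cycles, and the
step ends. For the last assertion start from $P'=N$ and tensor with $\kk$.
\end{proof}

Over $\Q$ there is a canonical choice. Let $R(S)\subseteq\Q^S$ be the space of linear relations
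among the $b_i$ with $i\in S$. The map $c\mapsto(c(a_1),\dots,c(a_n))$ identifies $(\Q^d)^*$
with $R(E)$, and it identifies the annihilator of $\spn(a_i:i\notin S)$ with $R(S)$. For a flat
$F$ put $S_F=\{i:a_i\notin F\}$, so that $R(S_F)=F^\perp$. The configuration
$\A/F=(a_i\bmod F)_{i\in S_F}$ is Gale dual to $(b_i)_{i\in S_F}$.

For each flat $F$ of codimension $c\geq1$ we define a vector space $W_F$ of degree $c+2$ and
label $S_F$, by induction on $c$. The proper flats $F'\supsetneq F$ give a complex
\begin{equation}\label{partial}
\bigoplus_{{\rm codim}\,F'=c-1}\!\!W_{F'}\;\longrightarrow\;\cdots\;\longrightarrow
\bigoplus_{{\rm codim}\,F'=1}\!\!W_{F'}\;\longrightarrow\;F^\perp
\end{equation}
in degrees $c+1,\dots,3,2$. We let $W_F$ be a copy of its space of cycles of degree $c+1$,
with $\partial$ the inclusion. For $c=1$ this means $W_F=F^\perp\subseteq\Q^n$. Set
$$P^{\rm can}\quad=\quad(N\otimes\Q)\;\oplus\;\Q^n\;\oplus\;\bigoplus_F W_F,$$
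where the unit vector $e_i\in\Q^n$ has degree $2$, label $\{i\}$ and boundary $b_i$.

Recall that Crapo's invariant $\beta$ of a vector configuration \cite{Cr} is determined by the
following rules. It equals $1$ for a single non-zero vector. It equals $0$ for the empty
configuration and for every other configuration with a loop or a coloop. For an element which
is neither, it is the sum of the invariants of the deletion and the contraction. The next
result is essentially contained in \cite{Tc,Be,CT}. We include a short proof of the form we need.

\begin{proposition}\label{canonical}
The complex $P^{\rm can}$ is a labeled resolution of $\B$ over $\Q$, and
$\dim W_F=\beta(\A/F)$.
\end{proposition}

\begin{proof}
For a functor $D$ from subsets of a set $S$ to chain complexes, let $\Tot(D)$ be the total
complex of the cube $\bigoplus_{U\subseteq S}D(U)$, with $D(U)$ shifted up by $|S\setminus U|$.
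For $e\in S$ it is the cone of the map between the total complexes of $U\mapsto D(U)$ and
$U\mapsto D(U\cup e)$, where $U\subseteq S\setminus e$.

We claim the following for any configuration $(b_i)_{i\in S}$, with $R(U)$ placed in degree $0$
and $c=\dim R(S)$: the homology of $\Tot(R)$ is concentrated in degree $c-1$, and its dimension
is the beta invariant of the Gale dual. This is clear if $S$ is empty. Otherwise pick $e\in S$.
If $b_e$ is not in the span of the other vectors then $R(U\cup e)=R(U)$, so $\Tot(R)$ is acyclic.
If $b_e=0$ then $R(U\cup e)=R(U)\oplus\Q$, so $\Tot(R)$ is acyclic unless $S=\{e\}$, when it is
$\Q$ in degree $0$. In the remaining case $U\mapsto R(U)$ and $U\mapsto R(U\cup e)$ are the
relation spaces of the deletion and of the contraction. By induction their total complexes have
homology only in degrees $c-2$ and $c-1$ respectively. The cone thus has homology only in degree
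$c-1$, and the dimensions add. These three cases match the rules for $\beta$, and the claim follows.

Now let $D(U)$ be the complex formed by $R(U)$ in degree $2$ and the $W_F$ with $S_F\subseteq U$.
We must show that every $D(U)$ is acyclic. We have $D(U)=D(S_F)$ for $F=\spn(a_i:i\notin U)$, and
this complex is zero if $F=\Q^d$. We use induction on the codimension $c$ of $F$. Put $S=S_F$, and
let $D'$ be the restriction of $D$ to subsets of $S$, with $W_F$ omitted. Thus $D'(S)$ is the
complex (\ref{partial}). For $U\subsetneq S$ the complex $D'(U)=D(U)$ is acyclic by induction, so
$D'(S)\to\Tot(D')$ is a quasi-isomorphism. On the other hand, $D'/R$ is filtered by functors with
value $W_{F'}$ on the sets containing $S_{F'}$ and value zero elsewhere, where $S_{F'}\subsetneq S$.
Each of these has an acyclic total complex, as one sees by taking $e\in S\setminus S_{F'}$. Hence
(\ref{partial}) has the homology of $\Tot(R)$ shifted up by $2$. By the claim, this homology sits
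in the top degree $c+1$ and has dimension $\beta(\A/F)$. Adjoining $W_F$ kills it.
\end{proof}

One more lemma is needed to produce the linear relations $\Circ$. We regard $m\in M$ as the linear
form $\sum m_ix_i$, and we write $\kk[\Gamma]$ for the Stanley-Reisner ring of a simplicial complex
$\Gamma$, viewed as a quotient of $\kk[x_1,\dots,x_n]$.

\begin{lemma}\label{koszul}
Let $\kk=\Q$, or let $\kk=\Z$ and $A$ be unimodular. For $S\in\Delta_\theta$ put
$\Gamma_S=\{U:U\cup S\in\Delta_\theta\}$. Then the Koszul complex of a basis of $M$ on
$\kk[\Gamma_S]$ has no higher homology.
\end{lemma}

\begin{proof}
We prove this for $\Gamma(E',S)=\{U\subseteq E':U\cup S\in\Delta_\theta\}$, for all $E'\supseteq S$
such that $(b_i)_{i\in E'}$ has rank $r$, by induction on $|E'\setminus S|$. Under our hypothesis
these $b_i$ generate $N\otimes\kk$. If $E'\in\Delta_\theta$ then our ring is the polynomial ring in
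the $x_i$ with $i\in E'$, and a basis of $M$ gives part of a basis of its linear forms. So the
assertion holds.

Suppose $E'\notin\Delta_\theta$. Then some $b_e$ with $e\in E'\setminus S$ lies in the span of the
other $b_i$, $i\in E'$. Otherwise we could change each coordinate $u_e$, $e\in E'\setminus S$, of a
point of $H_S$ without changing its other coordinates in $E'$, and so reach a point of $H_{E'}$.
Induction now applies to the outer terms of the exact sequence
$$0\to\kk[\Gamma(E',S\cup e)]\xrightarrow{\;x_e\;}\kk[\Gamma(E',S)]\to\kk[\Gamma(E'\setminus e,S)]\to0,$$
where the first term is read as zero if $S\cup e\notin\Delta_\theta$.
\end{proof}

\section{Binomial Stanley-Reisner rings}
\label{binomial}

The Dold-Kan correspondence \cite[III.2]{GJ} assigns to a chain complex $P$ a simplicial module $G(P)$
whose homotopy groups are the homology groups of $P$. It takes chain homotopies to simplicial homotopies.
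Write $[k]=\{0,\dots,k\}$. For a labeled complex, $G(P)_k$ has a basis of pairs $(g,\sigma)$, where $g$ is
a basis element of $P$ and $\sigma:[k]\to[\deg g]$ is a monotone surjection. A monotone map
$\alpha:[k']\to[k]$ sends $(g,\sigma)$ to $(g,\sigma\alpha)$ if $\sigma\alpha$ is onto, to
$(\partial g,\sigma\alpha-1)$ if $\sigma\alpha$ misses only the value $0$, and to zero otherwise.

We denote the coordinates on $G(P)_k$ by $x_{g,\sigma}$ and give them the label $\lab(g)$. The label of a
simplex is the union of the labels of its non-zero coordinates. The simplices with label contained in $S$
form the coordinate subgroup $G(P(S))$. For a simplicial complex $\Delta$ on $E$ we set
$$G(P,\Delta)\quad=\quad\bigcup_{S\in\Delta}G(P(S))\quad\subseteq\quad G(P).$$

\begin{proposition}\label{union}
Let $P$ be a labeled resolution of $\B$ over $\kk$. Then
$H^*(G(P,\Delta_\theta);\kk)\cong H^*(Y;\kk)$ as rings, and multiplication by $m$ on $G(P)$ induces $\psi_m$.
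If $\kk=\Z$, then $G(P,\Delta_\theta)$ is homotopy equivalent to $Y$.
\end{proposition}

\begin{proof}
Put $L_S=N/N_S$. For an abelian group $L$ placed in degree $1$, the simplicial group $G(L)$ is the nerve $BL$.
Taking homotopy colimits over $S\in\Delta_\theta$, we have maps
\begin{multline*}
G(P,\Delta_\theta)\;\longleftarrow\;\hocolim G(P(S))\;\longrightarrow\;\hocolim B(L_S\otimes\kk)\\
\longleftarrow\;\hocolim BL_S\;\longrightarrow\;\hocolim T/T_S.
\end{multline*}
The first comes from a map of bisimplicial sets whose fiber over a simplex $z$ is the nerve of the poset
$\{S\in\Delta_\theta:S\supseteq\lab(z)\}$. This poset has a least element, so the map is a weak equivalence.
The second is induced by the quasi-isomorphisms $P(S)\to L_S\otimes\kk$. The third is induced by the maps
$BL_S\to B(L_S\otimes\kk)$, which are isomorphisms on $\kk$-homology because the homology of a torsion-free
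abelian group is its exterior algebra. The fourth is induced by the natural homotopy equivalence
$|BL|\to(L\otimes\R)/L$ which sends the point $(t_0,\dots,t_k)$ of the simplex $(l_1,\dots,l_k)$ to
$\sum t_i(l_1+\dots+l_i)$. Homotopy colimits preserve weak equivalences and homology equivalences
\cite[Chapter XII]{BK}, and all four maps commute with multiplication by $m$. Now apply
Proposition~\ref{homotopy}.
\end{proof}

Let $\Int(P)^k$ be the ring of rational polynomials on $G(P)_k$ which take values in $\kk$. The ring $\kk$ is
closed under $a\mapsto\binom{a}{\nu}$. So, by finite differences, $\Int(P)^k$ has as a $\kk$-basis the
{\em binomial monomials}
$$\prod_{g,\sigma}\binom{x_{g,\sigma}}{\nu_{g,\sigma}},\qquad \nu_{g,\sigma}\geq0.$$
The label of such a monomial is the union of the $\lab(g)$ with some $\nu_{g,\sigma}>0$. We make
$\Int(P)=\bigoplus_k\Int(P)^k$ a differential graded ring by the usual formulas for simplicial cochains.
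Thus $\delta f=\sum_i(-1)^if\circ d_i$, where the $d_i$ are the face maps, and the product of
$f\in\Int(P)^k$ and $f'\in\Int(P)^{k'}$ is
$$(f\smile f')(z)\quad=\quad f(z|_{\{0,\dots,k\}})\cdot f'(z|_{\{k,\dots,k+k'\}}).$$

Let $I_\Delta$ be the span of the binomial monomials whose label is not in $\Delta$. Restriction to $G(P(S))$
kills the binomial monomials with label not contained in $S$, and maps the others to a basis of $\Int(P(S))$.
Therefore $I_\Delta$ consists of the polynomials vanishing on $G(P,\Delta)$, and it is a two-sided differential ideal.

\begin{definition}
The {\em binomial Stanley-Reisner ring} of $P$ and $\Delta$ is the differential graded ring $\Int(P)/I_\Delta$.
We write $I_\theta$ for $I_{\Delta_\theta}$.
\end{definition}

\begin{theorem}\label{evaluation}
Let $P$ be a labeled resolution of $\B$ over $\kk$, and let $\Delta$ be any simplicial complex on $E$. Evaluation
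of polynomials gives a quasi-isomorphism of differential graded rings
$$\Int(P)/I_\Delta\;\longrightarrow\;C^*(G(P,\Delta);\kk).$$
For each $q\geq r$, its restriction to the subcomplex of polynomials of degree at most $q$ is also a quasi-isomorphism.
\end{theorem}

\begin{proof}
Let $\Phi(\Delta)$ denote any of the complexes in the statement. It is spanned by monomials with label in $\Delta$,
or consists of the functions on the simplices with label in $\Delta$. In either case the sequence
\begin{equation}\label{mv}
0\to\Phi(\Delta'\cup\Delta'')\to\Phi(\Delta')\oplus\Phi(\Delta'')\to\Phi(\Delta'\cap\Delta'')\to0
\end{equation}
is exact. A simplicial complex which is not a simplex is a union of two smaller ones. By induction and the Five Lemma
we may assume that $\Delta$ consists of all subsets of a set $S$. Our map is then $\Int(P(S))\to C^*(G(P(S));\kk)$.

The module $L=(N/N_S)\otimes\kk$ is free of some rank $s\leq r$, so $P(S)\to L$ is a chain homotopy equivalence. Hence
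$G(P(S))\to BL$ is a homotopy equivalence of simplicial $\kk$-modules. Any functor applied level by level preserves
simplicial homotopies. So we may replace $P(S)$ by $L$, placed in degree $1$.

This last case is known \cite{Ek}, and we recall the argument. Take first $s=1$. The face maps of $BL$ omit a coordinate
or add two adjacent ones. The identity $\binom{x+x'}{\nu}=\sum_i\binom{x}{i}\binom{x'}{\nu-i}$ shows that $\delta$
preserves the total degree of binomial monomials, and that $\Int(L)$ is the graded dual of the bar complex of the
polynomial ring $\kk[t]$. Its cohomology is ${\rm Ext}_{\kk[t]}(\kk,\kk)$, with basis $1$ and the linear $1$-cochain $x$.
For general $s$, the ring $\Int(L)^k$ is a tensor product of $s$ rings of this kind. By the Eilenberg-Zilber and K\"unneth
theorems, the cohomology of $\Int(L)$ has as a basis the products $x_{i_1}\smile\dots\smile x_{i_j}$ with
$i_1<\dots<i_j\leq s$. These also form a basis of $H^*(BL;\kk)$. They are binomial monomials of total degree $j\leq r$,
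and $\delta$ still preserves total degree, which gives the second assertion.
\end{proof}

Thus each group $H^j(Y;\Z)$ is the homology of an explicit pair of finite integer matrices, and all cup products can be
computed among polynomials of degree at most $2r$.

\begin{remark}
The same presentation holds for the integral cohomology ring of any complex toric variety. Let $\B$ be the set of ray
generators of the fan, and let $\Delta$ consist of the sets of rays which lie in a common cone. The variety is homotopy
equivalent to the homotopy colimit of the $T/T_S$ over the fan \cite{Fr1}. The fan is homotopy cofinal in $\Delta$, since
each $S\in\Delta$ lies in a smallest cone. The proofs of Lemma~\ref{exists}, Proposition~\ref{union} and
Theorem~\ref{evaluation} then apply unchanged.
\end{remark}

\section{Commutative presentations}
\label{commutative}

For a labeled complex $P$, let $\Sym(P^*)$ be the $\kk$-algebra with one variable $x_g$ for each basis element $g$, of
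the same degree and label as $g$. It is polynomial in the even variables and exterior in the odd ones. The transpose of
$\partial$ extends to a differential $\delta$. The {\em weight} of a monomial is its number of factors, and $\delta$
preserves weights. Again $I_\Delta$ denotes the span of the monomials with label not in $\Delta$. It is the intersection
of the kernels of the restrictions to $\Sym(P(S)^*)$ for $S\in\Delta$, so it is a differential ideal.

\begin{theorem}\label{tame}
Suppose that $r!$ is invertible in $\kk$, and let $P$ be a labeled resolution of $\B$ over $\kk$. Then $H^*(Y(A,\theta);\kk)$
is isomorphic to the cohomology ring of
$$\Sym(P^*)\,\big/\,\bigl(I_\theta+\langle\hbox{monomials of weight}>r\rangle\bigr).$$
For $\kk=\Q$ it is also isomorphic to the cohomology ring of $\Sym(P^*)/I_\theta$.
\end{theorem}

\begin{proof}
In this proof all cochains are normalized, that is, they vanish on degenerate simplices. This does not change cohomology.
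Let $\Pol(P)\subseteq\Int(P)$ consist of the polynomials with coefficients in $\kk$. It is the direct sum of its homogeneous
parts $\Pol_q(P)$. Its intersection with $I_\Delta$, which we again call $I_\Delta$, is spanned in each level by ordinary
monomials before normalization. So the complexes $\Pol_q(P)/I_\Delta$ satisfy (\ref{mv}), as does $\Sym(P^*)/I_\Delta$.

The transpose of the Eilenberg-Zilber shuffle map is a natural quasi-isomorphism from the normalized complex of $q$-linear
forms on $G(P)$ to $(P^*)^{\otimes q}$. It is equivariant for the symmetric group. Passing to coinvariants gives a natural chain map
$$\varphi:\Pol(P)\to\Sym(P^*),$$
which is a quasi-isomorphism in weight $q$ whenever $q!$ is invertible in $\kk$. The map $\varphi$ is multiplicative, because
the shuffle map is associative and is a right inverse of the Alexander-Whitney map on normalized chains. By naturality it
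respects the ideals $I_\Delta$. We obtain maps of differential graded rings
$$\Int(P)/I_\theta\;\longleftarrow\;\Pol(P)/I_\theta\;\longrightarrow\;\Sym(P^*)/I_\theta.$$
By the induction based on (\ref{mv}), the right map is a quasi-isomorphism in each weight $q$ with $q!$ invertible.

Put $\mathcal H_q=H^*(\Pol_q(P)/I_\theta)$. Since $r!$ is invertible, every element of $\Int(P)$ of polynomial degree at most
$r$ lies in $\Pol(P)$. Proposition~\ref{union} and Theorem~\ref{evaluation} therefore give
$$H^*(Y;\kk)\quad=\quad\mathcal H_0\oplus\mathcal H_1\oplus\dots\oplus\mathcal H_r,$$
with $\psi_m$ acting on $\mathcal H_q$ by $m^q$. This is the desired isomorphism additively, and it respects the products
$\mathcal H_q\cdot\mathcal H_{q'}$ with $q+q'\leq r$. It remains to see that such products vanish in $H^*(Y;\kk)$ when $q+q'>r$.
As $H^j(Y;\kk)=0$ for $j>2r$, it suffices to show that $\mathcal H_q$ vanishes in degrees $j<2q$, for $q\leq r$.

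Suppose not. Intersecting with the filtration of Lemma~\ref{weights}, we find an integer $0\leq s<q$ and a non-zero finitely
generated $\kk$-module killed by $m^q-m^s$ for all $m\geq0$. Taking $m=0$ shows that $s>0$, so $0<q-s<r$. The module surjects
onto a residue field of $\kk$, which is $\Q$ or $\mathbb F_\ell$ with $\ell>r$. In that field $m^{q-s}=1$ whenever $m$ has
non-zero image. This is absurd for $\Q$, and for $\mathbb F_\ell$ it contradicts $q-s<\ell-1$.

For $\kk=\Q$, the second part of Theorem~\ref{evaluation} shows that $\mathcal H_q=0$ for all $q>r$. So the truncation is unnecessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Items 1, 2 and 3 agree by Proposition~\ref{homotopy}. They agree with item 4 by Proposition~\ref{union} and Theorem~\ref{evaluation}.

For item 5 we apply Theorem~\ref{tame} to $P^{\rm can}$. Let the $x_i$ be dual to the $e_i$, and let the $y$ be dual to bases of
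the $W_F$. Their number is given by Proposition~\ref{canonical}. Then
$$\Sym((P^{\rm can})^*)/I_\theta\quad=\quad{\textstyle\bigwedge}M\,\otimes\,\Q[x,y]/I_\theta,$$
with $\delta m=\sum m_ix_i$ for $m\in M$. In each weight this is a finite double complex. One of its differentials is the Koszul
differential of $M$, and the other is the differential of $\Q[x,y]/I_\theta$. As a $\Q[x]$-module, $\Q[x,y]/I_\theta$ is the
direct sum of one copy of $\Q[\Gamma_S]$ for each monomial in the $y$ with label $S\in\Delta_\theta$. By Lemma~\ref{koszul} there
is no higher Koszul homology. Hence the projection onto $\Q[x,y]/(I_\theta+\Circ)$ is a quasi-isomorphism of differential graded algebras.
\end{proof}

\begin{remark}
1. Item 4 also contains the integral statement of \cite[Theorem 1.1]{HS}. Let $A$ be unimodular and $\theta$ generic, so that
$\Delta_\theta$ is the complex of independent subsets of $\B$. Extend the complex $\Z^n\to N$ by Lemma~\ref{exists}. No elements with
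independent label need to be added. Then $G(P,\Delta_\theta)$ is a principal $BN$-bundle over the Davis-Januszkiewicz space
$\bigcup_{S\in\Delta_\theta}K(\Z,2)^S$, whose cohomology is $\Z[\Delta_\theta]$. The second page of its Serre spectral sequence is
the Koszul complex of Lemma~\ref{koszul} with $S=\emptyset$, and this gives $H^*(Y;\Z)=\Z[\Delta_\theta]/\Circ$.

2. Every prime $\ell\leq r$ must be inverted in Theorem~\ref{tame}. Take $A=(1,\dots,1)$ and $\theta=0$, so that $Y$ is contractible
and $I_\theta=0$. For the resolution $\Z\to\Z^n\to N$, the algebra $\Sym(P^*)$ is quasi-isomorphic to $\Z[t]\otimes\bigwedge[y]$ with
$\delta t=y$. The class of $t^{\ell-1}y$ has weight $\ell$ and order $\ell$.
\end{remark}

\section{Examples in low degree}
\label{examples}

In degrees at most three the integral cohomology has a closed form. It measures the failure of the Chinese Remainder Theorem for the
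subgroups $A_S=\sum_{i\notin S}\Z a_i$ of $\Z^d$. For computations of a similar kind on compact torus orbifolds see \cite{KMZ}.

\begin{proposition}\label{low}
Suppose that no $b_i$ is zero. Then $H^1(Y;\Z)=0$, and there is an exact sequence
$$0\;\to\;H^2(Y;\Z)\;\to\;\Z^d\;\to\;\varprojlim_{S\in\Delta_\theta}\Z^d/A_S\;\to\;H^3(Y;\Z)\;\to\;0.$$
\end{proposition}

\begin{proof}
Put $M_S=\{m\in M:m_i=0\hbox{ for }i\in S\}=H^1(T/T_S;\Z)$. The homotopy colimit in Proposition~\ref{homotopy} gives a spectral sequence
with $E_2^{p,q}=\lim^p\bigwedge^qM_S$ converging to $H^*(Y;\Z)$. Constant diagrams have no higher limits, since $\Delta_\theta$ has a
least element. So $E_2^{p,0}=0$ for $p>0$. The maximal faces $S$ of $\Delta_\theta$ correspond to the vertices of the arrangement and
have $M_S=0$. So $E_2^{0,q}=0$ for $q>0$.

Next, $E_2^{1,2}$ is the cokernel of $\bigwedge^2M\to\lim\bigl(\bigwedge^2M/\bigwedge^2M_S\bigr)$. An element of this limit is determined
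by its values in $\bigwedge^2M$ at the vertices, and these agree at any two vertices on a common line of the arrangement. By basis exchange
in $\B$, any two vertices are joined by a chain of such lines. So $E_2^{1,2}=0$. We conclude that $H^1=0$, $H^2=\lim^1M_S$ and $H^3=\lim^2M_S$.

Consider now the exact sequence of diagrams
$$0\to M_S\to M\to\Z^S\to\Z^d/A_S\to0.$$
The diagram $S\mapsto\Z^S$ is the sum over $i\in E$ of the diagrams coinduced from $\Z$ at the face $\{i\}$. Its limit is $\Z^n$ and its
higher limits vanish. Hence $\lim^1M_S$ and $\lim^2M_S$ are the kernel and the cokernel of $\Z^n/M\to\lim\Z^d/A_S$.
\end{proof}

For example, fix $m\geq2$, let $\B=\{(1,0),(1,m),(1,2m),(0,1)\}$, and let $\theta$ be generic. Then $Y(A,\theta)$ is an orbifold of complex
dimension four. The group $\Z^d/A_S$ is the cokernel of $M\to\Z^S$, and it is non-zero only for the faces $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$.
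The limit is $\Z/m\oplus\Z/m\oplus\Z/2m$, and $u\in\Z^4$ maps to $(u_2-u_1,\,u_3-u_2,\,u_3-u_1)$. Therefore $H^3(Y(A,\theta);\Z)\cong\Z/m$.

We next show that the differential in Theorem~\ref{main} carries information which is not combinatorial. The analogous fact for compact toric
varieties was found by McConnell \cite{Mc}.

\begin{proof}[Proof of Theorem~\ref{sharp}, part 1]
Let $F_1,F_2,F_3$ be distinct hyperplanes in $\Q^4$ containing a common $2$-plane. Choose a non-zero vector $\theta$ in that plane, and three
general vectors in each $F_i$. Let $\A$ consist of these nine vectors. Among the ten vectors $a_1,\dots,a_9,\theta$, the only dependent
quadruples are the three which lie in some $F_i$. Now apply to the last triple a rational linear map which is close to the identity, fixes
$\theta$, and moves $F_3$ so that it no longer contains $F_1\cap F_2$. This produces a configuration $\A'$, and no $4\times4$-minor of the ten
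vectors changes its sign. In each case we identify $\Z^4$ with the lattice generated by the nine vectors, and we replace $\theta$ by a positive
multiple lying in both lattices.

In both configurations the only proper flats containing $\theta$ are the three hyperplanes. By item 5 of Theorem~\ref{main}, the groups
$H^2(Y;\Q)$ and $H^3(Y;\Q)$ are the kernel and the cokernel of
$$\Q^4\;\longrightarrow\;\Q^4/F_1\,\oplus\,\Q^4/F_2\,\oplus\,\Q^4/F_3.$$
Their dimensions are $2$ and $1$ for $\A$, but $1$ and $0$ for $\A'$.
\end{proof}

\section{Is there a commutative presentation over the integers?}
\label{universal}

The simplicial group $G(P)$ is homotopy equivalent to a product of Eilenberg-MacLane spaces. If all non-faces of $\Delta$ are large, one expects
$G(P,\Delta)$ to approximate it well. We use this idea to prove the second part of Theorem~\ref{sharp}.

Fix $j\geq2$ and a positive integer $t$ with $2t-2\geq D$. Triangulate the flat torus $\Sigma=\R^{j-1}/\Z^{j-1}$ by simplices of diameter less
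than $1/(2t)$. Let $E$ be the set of edges, each given an orientation. For $S\subseteq E$ let $\Sigma_S$ be the graph formed by all the vertices
and the edges in $S$. We take for $A$ the projection
$$A\;:\;\Z^E\;\longrightarrow\;H^1(\Sigma_E;\Z)\;\cong\;\Z^d.$$
Then $N$ is the group of $0$-chains with coefficient sum zero, and $b_e$ is the boundary of the edge $e$. Incidence matrices of directed graphs
are totally unimodular. Hence $A$ is unimodular and $N/N_S=\widetilde H_0(\Sigma_S;\Z)$.

Choose a class in $H^1(\Sigma;\Z)$ which is non-zero on each of the finitely many simple cycles of $\Sigma_E$ that are not null-homotopic in
$\Sigma$. Let $\theta$ be its restriction to $\Sigma_E$. By (\ref{delta}), a set $S$ lies in $\Delta_\theta$ if and only if $\theta$ vanishes on
$\Sigma_S$. This happens if and only if all cycles of $\Sigma_S$ are null-homotopic in $\Sigma$.

Let $P'$ be the simplicial chain complex of $\Sigma$ shifted up by one, with $N$ in place of the group of all $0$-chains. We label each simplex of
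positive dimension by its set of edges. By Lemma~\ref{exists} we extend $P'$ to a labeled resolution $P$. The basis elements of $P$ with label in
$\Delta_\theta$ span a subcomplex $P_\theta$, which contains $P'$.

\begin{lemma}\label{retract}
There is a chain map $\rho:P_\theta\to P'$ which is the identity on $P'$.
\end{lemma}

\begin{proof}
For $S\in\Delta_\theta$, every component of $\Sigma_S$ lifts to the universal cover of $\Sigma$. Let $\widetilde\Sigma(S)$ be a disjoint union of
universal covers, one for each component, each equipped with a lift of that component. For $U\subseteq S$ there is a unique map
$\widetilde\Sigma(U)\to\widetilde\Sigma(S)$ over $\Sigma$ which respects the lifts. So the simplicial chain complexes of the $\widetilde\Sigma(S)$,
shifted and modified in the same way as $P'$, form a functor $\widetilde P$ on $\Delta_\theta$. The only homology of $\widetilde P(S)$ is $N/N_S$,
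in degree $1$.

A simplex whose edges lie in $S$ has a unique lift extending that of its edges. This gives natural chain maps $f_S:P'(S)\to\widetilde P(S)$. We
extend them naturally to $P(S)$, taking the remaining basis elements $g$ of $P_\theta$ in order of increasing degree. Let $S=\lab(g)$. The cycle
$f_S(\partial g)$ is a boundary in $\widetilde P(S)$, since either it has degree at least $2$ or $\partial g\in N_S$. We let $f_S(g)$ be a chain
which it bounds, and we define $f_{S'}(g)$ for $S'\supseteq S$ by functoriality. Composing the $f_S$ with the covering projections
$\widetilde P(S)\to P'$ gives $\rho$.
\end{proof}

\begin{lemma}\label{connected}
The pair $(G(P'),G(P',\Delta_\theta))$ has no homology in degrees less than $2t$.
\end{lemma}

\begin{proof}
Let ${\rm Ch}(S)$ be the subquotient of the chain complex of $G(P')$ spanned by the simplices with label exactly $S$. The chain complex of our pair
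is filtered by the ${\rm Ch}(S)$ with $S\notin\Delta_\theta$. Such an $S$ contains a cycle which is not null-homotopic. This cycle leaves the open
ball of radius $1/2$ around any of its points, so it contains points at distances $i/(2t)$ from that point, for $i=1,\dots,t$. Choosing an edge of
the cycle through each of these, we obtain a set $J\subseteq S$ of $t$ edges, no two of which lie in a common simplex of $\Sigma$.

Fix such a set $J$. We show by induction on $|S|$ that ${\rm Ch}(S)$ has no homology below degree $2t$, for every $S\supseteq J$. By the choice of
$J$ there is a decomposition of complexes
$$P'(S)/P'(S\setminus J)\quad=\quad\bigoplus_{e\in J}P^e,$$
where $P^e$ is spanned by the basis elements whose label contains $e$. These have degree at least $2$, so $G(P^e)$ is simply connected. The surjection
$G(P'(S))\to\prod_eG(P^e)$ of simplicial groups is a fibration. Let $W$ be the part of the base where at least one factor is zero. The homology of the
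base relative to $W$ is the reduced homology of a smash product of $t$ simply connected spaces, so it vanishes below degree $2t$. By the Serre spectral
sequence the same holds for $G(P'(S))$ relative to the preimage of $W$.

The chain complex of this last pair is spanned by the simplices whose label lies between $J$ and $S$. It surjects onto ${\rm Ch}(S)$. The kernel is
filtered by the ${\rm Ch}(S')$ with $J\subseteq S'\subsetneq S$, so by induction it has no homology below degree $2t$. The long exact sequence
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}, part 2]
Let $\Z[j]$ denote $\Z$ placed in degree $j$, so that $G(\Z[j])=K(\Z,j)$. The coefficient of one fixed top-dimensional simplex of $\Sigma$ defines a
chain map $\varepsilon:P'\to\Z[j]$. The fundamental cycle of $\Sigma$ provides a section of $\varepsilon$. Using Proposition~\ref{union} and
Lemma~\ref{retract}, we define
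$$Y(A,\theta)\;\simeq\;G(P,\Delta_\theta)\;\subseteq\;G(P_\theta)\;\xrightarrow{\;G(\rho)\;}\;G(P')\;\xrightarrow{\;G(\varepsilon)\;}\;K(\Z,j).$$
On the subspace $G(P',\Delta_\theta)$ this map is the inclusion into $G(P')$ followed by $G(\varepsilon)$. By Lemma~\ref{connected} the inclusion is
an isomorphism on cohomology in degrees at most $2t-2$, and $G(\varepsilon)$ has a section. So the restricted map is split injective on cohomology in
degrees at most $D$, and hence so is the map on $Y(A,\theta)$.
\end{proof}

By a theorem of Serre \cite{Se}, the mod $2$ cohomology of $K(\Z,3)$ is a polynomial ring having the fundamental class among its generators. So all
powers of that class are non-zero, and the case $j=3$ answers the question in the title of this section.

\begin{corollary}
For every $k\geq2$ there exist a unimodular $A$, a vector $\theta$ and a class $u\in H^3(Y(A,\theta);\Z)$ with $u^k\neq0$. The ring $H^*(Y(A,\theta);\Z)$
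is then not the cohomology of any differential graded ring in which elements of odd degree square to zero. In particular, it has no presentation by
polynomial and exterior variables as in item 5 of Theorem~\ref{main}.
\end{corollary}

The parameters $\theta$ in this corollary are not generic. We do not know whether a class of odd degree can have a non-zero square when $\theta$ is generic.

\end{document}
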